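\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{{\rm i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Ballistic Transport for the Quasi-Periodic Schr\"odinger Equation on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q(t)$ solve $\ii\partial_tq=Hq$, where $H=-\partial_x^2+V(\omega x)$, the frequency $\omega\in\R^d$ is Diophantine, and $V$ is small and analytic on $\T^d$. Zhao's theorem states that $\|xq(t)\|_{L^2}$ grows linearly in $t$ for every non-zero $q(0)\in H^1(\R)$ with $xq(0)\in L^2(\R)$. We give a short proof, which also shows that $t^{-1}\|xq(t)\|_{L^2}$ converges to $\|\rho'(H)^{-1}q(0)\|_{L^2}$, where $\rho$ is the rotation number. The only input from KAM theory is the qualitative statement of Eliasson's theorem. The Bloch-waves need only be measurable in the energy.
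\end{abstract}

\section{Introduction and main result}

This note is about the equation
\begin{equation}\label{eq}
\ii\partial_tq(x,t)=Hq(x,t),\qquad H=-\partial_x^2+V(\omega x),\qquad x\in\R .
\end{equation}
The real function $V$ on $\T^d=(\R/2\pi\Z)^d$ extends holomorphically to a strip $|\Im z|<r\le1$, and $|V|_r$ is its supremum norm there. The frequency $\omega\in\R^d$ is Diophantine: for some $\gamma>0$ and $\tau>d-1$,
\begin{equation}\label{DC}
\tfrac12|n\cdot\omega|>\gamma|n|^{-\tau},\qquad n\in\Z^d\setminus\{0\}.
\end{equation}
(The condition imposed in \cite{Zhao} implies this one.) The spreading of a solution is measured by the diffusion norm
$$\|q(t)\|_D:=\Big(\int_\R x^2|q(x,t)|^2\,dx\Big)^{1/2}.$$

By Radin--Simon \cite{RS}, this norm grows at most linearly. For small $V$, Eliasson \cite{E92} showed that the spectrum of $H$ is purely absolutely continuous, so the Guarneri--Combes--Last theorem \cite{Last} gives a linear lower bound on average over time. Zhao \cite{Zhao} removed the time average. His argument follows the KAM iteration step by step to control derivatives of the Bloch-waves in the energy, and then estimates oscillatory integrals over the resonant zones.

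We prove his theorem, Theorem 1 of \cite{Zhao}, in the following sharper form. Here $\rho$ is the rotation number, recalled in Section \ref{sec_pre}, and $v:=1/\rho'$. We shall see that $0<v<\infty$ almost everywhere on $\sigma(H)$.

\begin{Theorem}\label{main}
There is $\varepsilon_*=\varepsilon_*(\gamma,\tau,r)\in(0,1)$ with the following property. If $|V|_r=\varepsilon_0<\varepsilon_*$, and if $q(t)$ solves \eqref{eq} with $q(0)\in H^1(\R)\setminus\{0\}$ and $\|q(0)\|_D<\infty$, then
\begin{equation}\label{limit}
\lim_{t\to\infty}\frac{\|q(t)\|_D}{t}=C:=\|v(H)q(0)\|_{L^2(\R)},\qquad 0<C<\infty .
\end{equation}
In particular, for every $0<\zeta<1$,
$$\liminf_{t\to\infty}\frac{\|q(t)\|_D}{t}\ge\frac{C}{1+\varepsilon_0^\zeta},\qquad
\limsup_{t\to\infty}\frac{\|q(t)\|_D}{t}\le\frac{C}{1-\varepsilon_0^\zeta}.$$
\end{Theorem}

The last two inequalities are the assertion of \cite{Zhao}. Like the constant constructed there, $C$ depends on the operator as well as on $q(0)$; see Remark \ref{rem_C}.

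Limits of this kind are known for periodic potentials \cite{AK} and for classes of limit-periodic ones \cite{Young,GS}; see \cite{DMY} for a survey. The work closest to ours is that of Ge--Kachkovskiy \cite{GK} on the lattice, which follows \cite{Zhao16,K}. They obtain ballistic lower bounds from reducibility alone. Under an additional integral bound on the conjugations, they also obtain a strong limit for the position operator divided by time. Their proof passes to the Aubry dual operator, treats almost every phase, and recovers the remaining phases by a continuity argument. The proof below works at a single phase, without duality, and needs no bound on the conjugations even for the existence of the limit \eqref{limit}.

\medskip
\noindent{\bf Idea of proof.}
We test $|q(x,t)|^2$ against the bounded function $\cos(sx/t)$, and pass to $x^2/t^2$ only at the end. Consider first a free wave $\int e^{\ii kx-\ii t\cE(k)}\hat f(k)\,dk$ with an arbitrary dispersion law $\cE$. Multiplication by $e^{\ii sx/t}$ shifts $k$ by $s/t$. The shift has no effect on $\hat f$ in the limit, because translations are continuous on $L^2$. In the phase it produces a difference quotient of $\cE$, which converges wherever $\cE$ is differentiable.

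Now take for $\cE$ the inverse of the rotation number, which is monotone and hence differentiable almost everywhere. Expanding the Bloch-waves in Fourier series writes a dense set of solutions of \eqref{eq} as absolutely convergent sums of such free waves, each multiplied by a function of $x$ of modulus one. These factors commute with $\cos(sx/t)$, so the free computation applies term by term.

Several ingredients are borrowed. The exhaustion of the spectrum by sets on which the Bloch-waves are uniformly bounded, and the value $1/\rho'$ of the velocity, are found in \cite{GK}. Summability of Fourier coefficients is also the key to the estimates in \cite{K,GK}. Studying $x/t$ through its characteristic function is standard for quantum walks, see e.g.\ \cite{Suzuki}. Our contribution is to combine these through the decomposition into free waves. No result of \cite{Zhao}, \cite{K} or \cite{GK} is used.

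\medskip
Section \ref{sec_pre} collects classical facts, and Section \ref{sec_red} states Eliasson's theorem and derives the form of the Bloch-waves. The main step is in Section \ref{sec_free}. Theorem \ref{main} is deduced in Section \ref{sec_growth}, with the help of two general upper bounds proved in the Appendix.

\section{Preliminaries}\label{sec_pre}

\subsection{Schr\"odinger cocycle and rotation number}

The operator $H$ is self-adjoint on $H^2(\R)$. The equation $-u''+V(\omega x)u=Eu$, which we abbreviate to $Hu=Eu$ without requiring $u\in L^2$, is equivalent to the system
\begin{equation}\label{cocycle}
\begin{pmatrix}u\\u'\end{pmatrix}'=\begin{pmatrix}0&1\\V(\omega x)-E&0\end{pmatrix}\begin{pmatrix}u\\u'\end{pmatrix}.
\end{equation}
Its rotation number is $\rho(E):=\lim_{x\to\infty}x^{-1}\arg(u'(x)+\ii u(x))$, for any non-zero real solution $u$. We use two facts about it.
\begin{itemize}
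\item[(R1)] (Johnson--Moser \cite{JM}) $\rho$ is a continuous non-decreasing map of $\R$ onto $[0,\infty)$, and $\sigma(H)$ is the support of the measure $d\rho$.
\item[(R2)] (Deift--Simon \cite{DS}) $2\rho(E)\rho'(E)\ge1$ for almost every $E$ at which the Lyapunov exponent of \eqref{cocycle} vanishes.
\end{itemize}

\subsection{Eigenfunction expansion}

Let $u_1(E,x)$, $u_2(E,x)$ be the solutions of $Hu=Eu$ with data $(1,0)$ and $(0,1)$ at $x=0$. The classical expansion theorem (\cite[Chapter 9]{CL}, \cite[Section XIII.5]{DuS}) provides a locally finite, non-negative matrix measure $(\mu_{jk})_{j,k=1,2}$ and a unitary map $p\mapsto(g_1,g_2)$ from $L^2(\R)$ onto $L^2(d\mu)$ which turns $H$ into multiplication by $E$. On functions of bounded support, the inverse map is $g\mapsto\sum_{j,k}\int u_j(E,x)g_k(E)\,d\mu_{jk}(E)$.

If $H$ has purely absolutely continuous spectrum, then $\mu$ is absolutely continuous, and we may put $w:=\sum_{j,k}u_jg_k\,d\mu_{jk}/dE$. Thus each $p\in L^2(\R)$ has a Borel function $w(E,x)$, which solves $Hw=Ew$ for each $E$, such that
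\begin{equation}\label{expansion}
(\varphi(H)p)(x)=\int_\R\varphi(E)\,w(E,x)\,dE
\end{equation}
for all bounded Borel functions $\varphi$ of bounded support.

\subsection{Notations}

We write $\la n\ra:=\frac12n\cdot\omega$ for $n\in\Z^d$, and $\Lambda:=\{\la n\ra:n\in\Z^d\}$. The norm $\|\cdot\|$ is that of $L^2(\R)$. The Fourier transform is normalized by $f(x)=\int e^{\ii kx}\hat f(k)\,dk$. Finally, $X$ is multiplication by $x$ and $P:=-\ii\partial_x$, so that $F(P)$ multiplies $\hat f$ by $F(k)$.

\section{Reducibility and Bloch-waves}\label{sec_red}

The smallness of $V$ is used only through the following theorem.

\begin{Theorem}[Eliasson \cite{E92}]\label{eliasson}
Assume \eqref{DC}. There is $\varepsilon_*=\varepsilon_*(\gamma,\tau,r)\in(0,1)$ such that, if $|V|_r<\varepsilon_*$, then:
\begin{itemize}
\item[(1)] the spectrum of $H$ is purely absolutely continuous;
\item[(2)] for almost every $E\in\sigma(H)$, the system \eqref{cocycle} has a fundamental matrix $Y(\omega x/2)e^{Bx}$, with $B\in sl(2,\R)$ and $Y:\T^d\to GL(2,\R)$ analytic.
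\end{itemize}
\end{Theorem}

Nothing is asserted about the dependence of $Y$ and $B$ on $E$. We assume $|V|_r<\varepsilon_*$ in the rest of the paper.

\begin{Lemma}\label{bloch}
There is a Borel set $\Sigma\subset\sigma(H)$, of full Lebesgue measure in $\sigma(H)$, such that:
\begin{itemize}
\item[(a)] for $E\in\Sigma$, we have $2\rho(E)\notin\Lambda$, and every solution of $Hu=Eu$ has the form
\begin{equation}\label{series}
u(x)=\sum_{n\in\Z^d}e^{\ii\la n\ra x}\big(c_n^+e^{\ii\rho(E)x}+c_n^-e^{-\ii\rho(E)x}\big),
\end{equation}
where $c_n^\pm$ decays exponentially in $n$;
\item[(b)] on $\Sigma$ we have $0<\rho'<\infty$ and $d\rho=\rho'\,dE$.
\end{itemize}
\end{Lemma}

\begin{proof}
By (R1), each level set of $\rho$ meets $\sigma(H)$ in at most two points. So almost every $E\in\sigma(H)$ satisfies both Theorem \ref{eliasson}(2) and $2\rho(E)\notin\Lambda$. Fix such an $E$. The eigenvalues $\pm\lambda$ of $B$ are real or purely imaginary, and a non-zero real vector $e^{Bx}z$ turns at mean rate $\pm\Im\lambda$. Applying $Y(\omega x/2)$ changes this rate only by a sign and an element of $\Lambda$. Indeed, in the polar decomposition of $Y(\theta)$, the positive factor turns vectors by less than $\pi/2$. The orthogonal factor is, up to a fixed reflection, a rotation by $m\cdot\theta+O(1)$ with $m\in\Z^d$.

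Hence $\rho(E)\in\pm\Im\lambda+\Lambda$. As $\rho(E)\notin\Lambda$, the eigenvalues are $\pm\ii\xi$ with $0\ne\xi\in\rho(E)+\Lambda$. Diagonalizing $B$ and expanding $Y$ in its Fourier series gives \eqref{series}.

The fundamental matrix is bounded at these energies, so the Lyapunov exponent vanishes. By (R2), $0<\rho'<\infty$ at almost all of them. To obtain $\Sigma$, discard also a null set carrying the singular part of $d\rho$.
\end{proof}

By Theorem \ref{eliasson}(1), $\one_\Sigma(H)$ is the identity. We set $v:=1/\rho'$ on $\Sigma$ and $v:=0$ elsewhere, and define the dispersion law
$$\cE(k):=\max\{E:\rho(E)=|k|\},\qquad k\in\R .$$
It is even and increasing in $|k|$, hence differentiable almost everywhere. If $E\in\Sigma$, then $\rho'(E)>0$. So $\rho(E)>0$, no other energy has the same rotation number, and $\cE$ is continuous at $\pm\rho(E)$. The rule for the derivative of an inverse function then gives
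\begin{equation}\label{inverse}
\cE(\pm\rho(E))=E,\qquad \cE'(\pm\rho(E))=\pm v(E),\qquad E\in\Sigma .
\end{equation}
The continuous monotone map $\rho$ carries $d\rho$ to Lebesgue measure on $[0,\infty)$. Therefore Lemma \ref{bloch}(b) justifies the substitution $k=\rho(E)$, $dE=v\,dk$, in integrals over subsets of $\Sigma$.

\section{Decomposition into free waves}\label{sec_free}

\begin{Proposition}\label{decomposition}
For every $q$ in a dense subset of $L^2(\R)$, there are $f_n\in L^2(\R)$, $n\in\Z^d$, such that $\sum_n\|f_n\|<\infty$, each $\hat f_n$ vanishes outside $\cE^{-1}(\Sigma)$, and
\begin{equation}\label{free_sum}
\varphi(H)q=\sum_{n\in\Z^d}e^{\ii\la n\ra X}\varphi(\cE(P))f_n
\end{equation}
for all bounded Borel functions $\varphi$.
\end{Proposition}

\begin{proof}
Take any $p\in L^2(\R)$, and let $w$ be as in \eqref{expansion}. For $E\in\Sigma$, let $c_n^\pm(E)$ be the coefficients of $w(E,\cdot)$ in \eqref{series}. The exponents $\la n\ra\pm\rho(E)$ are pairwise distinct, so
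$$c_n^\pm(E)=\lim_{L\to\infty}\frac1L\int_0^Lw(E,x)\,e^{-\ii(\la n\ra\pm\rho(E))x}\,dx .$$
In particular these coefficients are Borel functions of $E$. The Borel sets
$$\Sigma_N:=\big\{E\in\Sigma:\ |E|\le N,\ \ v(E)|c_n^\pm(E)|\le N(1+|n|)^{-d-1}\text{ for all $n$ and both signs}\big\}$$
increase to $\Sigma$, so $\one_{\Sigma_N}(H)p\to p$. It is therefore enough to treat $q=\one_{\Sigma_N}(H)p$.

Define $\hat f_n(\pm\rho(E)):=v(E)c_n^\pm(E)$ for $E\in\Sigma_N$, and $\hat f_n:=0$ elsewhere. Then $\hat f_n$ is bounded by $N(1+|n|)^{-d-1}$ and supported in $[-\rho(N),\rho(N)]$, so $\sum_n\|f_n\|<\infty$. By \eqref{expansion}, \eqref{series} and the substitution $k=\pm\rho(E)$,
\begin{align*}
(\varphi(H)q)(x)&=\sum_ne^{\ii\la n\ra x}\sum_\pm\int_{\Sigma_N}\varphi(E)\,e^{\pm\ii\rho(E)x}c_n^\pm(E)\,dE\\
&=\sum_ne^{\ii\la n\ra x}\int_\R\varphi(\cE(k))\,e^{\ii kx}\hat f_n(k)\,dk .
\end{align*}
The sum and the integral may be exchanged because $\sum_n\|\hat f_n\|_{L^1}<\infty$. The last series converges both uniformly and in $L^2(\R)$, and \eqref{free_sum} follows.
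\end{proof}

Next we compute the velocity of a single free wave.

\begin{Lemma}\label{free}
For $f\in L^2(\R)$ and $s\in\R$,
$$\lim_{t\to\infty}\big\|\big(e^{\ii sX/t}-e^{\ii s\cE'(P)}\big)e^{-\ii t\cE(P)}f\big\|=0 .$$
\end{Lemma}

\begin{proof}
The Fourier transform of this vector is
$$e^{-\ii t\cE(k-s/t)}\hat f(k-s/t)-e^{\ii s\cE'(k)-\ii t\cE(k)}\hat f(k),$$
whose norm is at most
$$\big\|\hat f(\cdot-s/t)-\hat f\big\|+\big\|\big(e^{\ii t[\cE(\cdot)-\cE(\cdot-s/t)]}-e^{\ii s\cE'}\big)\hat f\big\| .$$
The first term tends to $0$ by continuity of translations in $L^2$. The second does so by dominated convergence, since $t[\cE(k)-\cE(k-s/t)]\to s\cE'(k)$ for almost every $k$.
\end{proof}

\begin{Proposition}\label{cosine}
For $q\in L^2(\R)$ and $s\in\R$,
$$\lim_{t\to\infty}\big\|\cos(sX/t)\,e^{-\ii tH}q-e^{-\ii tH}\cos(sv(H))\,q\big\|=0 .$$
\end{Proposition}

\begin{proof}
All the operators involved are contractions, so we may take $q$ as in Proposition \ref{decomposition}. Apply \eqref{free_sum} to $\varphi(E)=e^{-\ii tE}$ and to $\varphi(E)=e^{-\ii tE}\cos(sv(E))$. By \eqref{inverse}, $\cos(sv(\cE(k)))=\cos(s\cE'(k))$ wherever $\hat f_n(k)\ne0$. Since $\cos(sX/t)$ commutes with the unitary operator $e^{\ii\la n\ra X}$, the norm to be estimated is at most
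$$\sum_{n\in\Z^d}\big\|\big(\cos(sX/t)-\cos(s\cE'(P))\big)e^{-\ii t\cE(P)}f_n\big\| .$$
The $n$-th term is at most $2\|f_n\|$, and it tends to $0$ by Lemma \ref{free} applied to $s$ and $-s$. Hence the sum tends to $0$.
\end{proof}

\section{Growth of the diffusion norm}\label{sec_growth}

We now prove Theorem \ref{main}. For $q\in L^2(\R)$, write $q(t)=e^{-\ii tH}q$, let $\nu_q$ be the spectral measure of $q$, and put
$$C(q):=\Big(\int v^2\,d\nu_q\Big)^{1/2}=\|v(H)q\|\in[0,\infty].$$
Since $v>0$ on $\Sigma$, which carries $\nu_q$, we have $C(q)>0$ whenever $q\ne0$.

For $s>0$, the function $h_s(y):=2s^{-2}(1-\cos sy)$ satisfies
\begin{equation}\label{taylor}
0\le h_s(y)\le y^2\le h_s(y)+\tfrac1{12}s^2y^4 .
\end{equation}
Taking the scalar product with $q(t)$ in Proposition \ref{cosine} gives
\begin{equation}\label{h_limit}
\lim_{t\to\infty}\int_\R h_s(x/t)\,|q(x,t)|^2\,dx=\int h_s(v)\,d\nu_q .
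\end{equation}

\noindent{\bf Lower bound.} By \eqref{taylor} and \eqref{h_limit}, $\liminf t^{-2}\|q(t)\|_D^2\ge\int h_s(v)\,d\nu_q$. Letting $s\to0$ and using Fatou's lemma, we get
\begin{equation}\label{lower}
\liminf_{t\to\infty}t^{-1}\|q(t)\|_D\ge C(q)\qquad\text{for all }q\in L^2(\R).
\end{equation}

\noindent{\bf Upper bound.} First let $p\in C_c^\infty(\R)$. By Lemma \ref{upper}(b), $\int(x/t)^4|p(x,t)|^2\,dx$ is bounded by a constant $K$ for $t\ge1$. So \eqref{taylor} and \eqref{h_limit} give $\limsup t^{-2}\|p(t)\|_D^2\le C(p)^2+Ks^2/12$ for every $s>0$, that is,
\begin{equation}\label{upper_test}
\limsup_{t\to\infty}t^{-1}\|p(t)\|_D\le C(p).
\end{equation}
Now let $q\in H^1(\R)$ with $\|q\|_D<\infty$. By \eqref{lower} and Lemma \ref{upper}(a),
$$C(q-p)\le\limsup_{t\to\infty}t^{-1}\|q(t)-p(t)\|_D\le c\|q-p\|_{H^1}.$$
The choice $p=0$ shows that $C(q)<\infty$. For general $p\in C_c^\infty(\R)$, the triangle inequality and \eqref{upper_test} yield
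$$\limsup_{t\to\infty}t^{-1}\|q(t)\|_D\le C(p)+c\|q-p\|_{H^1}\le C(q)+2c\|q-p\|_{H^1}.$$
As $C_c^\infty(\R)$ is dense in $H^1(\R)$, the left side is at most $C(q)$. Together with \eqref{lower}, this proves Theorem \ref{main}. \qed

\begin{Remark}\label{rem_C}
For constant $V$ we have $\rho(E)=\sqrt{E-V}$ on the spectrum, and $C=2\|\partial_xq(0)\|$. For $d=1$ and $V$ a small non-zero multiple of $\cos\theta$, the function $v$ tends to $0$ at the edges of the first gap. Data with energy concentrated near such an edge make $C/\|\partial_xq(0)\|$ arbitrarily small. So the constant in Theorem \ref{main} has to depend on $V$ itself, and not only on $\varepsilon_0$.

The first example also shows that $C$ cannot be bounded by a multiple of $\|q(0)\|$. The value proposed at the end of the proof in \cite{Zhao} does satisfy such a bound, so it should be replaced by \eqref{limit} for rapidly oscillating data. This does not affect the statement of the theorem.
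\end{Remark}

\appendix

\section{Ballistic upper bounds}

The following estimates go back to Radin--Simon \cite{RS} and hold for every bounded real potential. We include a proof for completeness.

\begin{Lemma}\label{upper}
Let $q(t)=e^{-\ii tH}q(0)$, $t\ge0$.
\begin{itemize}
\item[(a)] If $q(0)\in H^1(\R)$, then $\|q(t)\|_D\le\|q(0)\|_D+ct\|q(0)\|_{H^1}$, where $c$ depends only on $\sup|V|$.
\item[(b)] If $q(0)\in C_c^\infty(\R)$, then $\int x^4|q(x,t)|^2\,dx=O(t^4)$ as $t\to\infty$.
\end{itemize}
\end{Lemma}

\begin{proof}
Primes denote $x$-derivatives. Let $\chi(x):=\eta^{-1}\sin\eta x$ with $\eta>0$. This function is bounded, and
$$|\chi|\le|x|,\qquad|\chi'|\le1,\qquad|(\chi^2)''|\le2 .$$
Since $\chi(x)\to x$ as $\eta\to0$, by Fatou's lemma it suffices to bound $\|\chi q\|$ and $\|\chi^2q\|$ uniformly in $\eta$. By density we may assume $q(0)\in H^2(\R)$ in (a) as well.

Conservation of $\|q\|$ and of the energy gives $2\|q'(t)\|\le c\|q(0)\|_{H^1}$. Conservation of $\|Hq\|$ shows that $\|q''(t)\|$ is bounded. For $m=1,2$, the equation and an integration by parts give
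\begin{equation}\label{virial}
\frac d{dt}\|\chi^mq\|^2=2\,\Im\int(\chi^{2m})'\,\bar q\,q'\,dx\le4m\,\|\chi^mq\|\,\|\chi^{m-1}q'\| .
\end{equation}
For $m=1$ this implies $\|\chi q(t)\|\le\|\chi q(0)\|+ct\|q(0)\|_{H^1}$, which proves (a).

For (b), integrate by parts again:
$$\|\chi q'\|^2=-\Re\int\chi^2\bar q\,q''\,dx+\frac12\int(\chi^2)''|q|^2\,dx\le\|\chi^2q\|\,\|q''\|+\|q\|^2 .$$
By \eqref{virial} with $m=2$, the function $y:=1+\|\chi^2q\|^2$ satisfies $dy/dt\le Ay^{3/4}$, with $A$ independent of $\eta$ and $t$. Hence $y(t)^{1/4}\le(1+\|x^2q(0)\|^2)^{1/4}+At/4$, which proves (b).
\end{proof}

\end{document}
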